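\documentclass[11pt,letterpaper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\big\lvert#1\big\rvert}
\newcommand{\Bigabs}[1]{\Big\lvert#1\Big\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}

\begin{document}

\title[Merit factors of Legendre, Galois, and Jacobi sequences]
{A short proof of the merit factor formulas for Legendre, Galois, and Jacobi sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jedwab, Katz, and Schmidt determined the asymptotic merit factor of Legendre, Galois, and Jacobi sequences, and of their negaperiodic and periodic versions, under arbitrary rotation, truncation, and appending. We derive all nine of their formulas from one short calculation. It rests on the fact that the translates of the discrete Fourier transform of a binary sequence are orthonormal, which allows all but boundedly many frequency shifts to be discarded. No exponential sums over polyhedra have to be estimated and no lattice points have to be counted. For Jacobi sequences of length $n$, the argument replaces the original growth condition on the prime divisors of $n$ by the weaker condition $\sum_{p\mid n}1/p\to0$, which we show is best possible.
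\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{binary sequence of length $t$} is a tuple $A=(a_0,\dots,a_{t-1})$ with entries $\pm1$. Its resemblance to its own translates is recorded by the \emph{aperiodic autocorrelations}
\[
c_u=\sum_{j=0}^{t-u-1}a_ja_{j+u}\qquad(0\le u<t).
\]
For $t>1$, Golay's \emph{merit factor}~\cite{Golay}
\[
F(A)=\frac{t^2}{2(c_1^2+\dots+c_{t-1}^2)}
\]
is large when the autocorrelations at nonzero shifts are collectively small. We identify $A$ with the polynomial $A(z)=\sum_ja_jz^j$ and write $e(x)=e^{2\pi ix}$. Parseval's identity then gives
\begin{equation}
1+\frac{1}{F(A)}=\frac{1}{t^2}\int_0^1\bigabs{A(e(\alpha))}^4\,d\alpha.   \label{eqn:F_int}
\end{equation}
The merit factor has therefore been studied by analysts as well as by communications engineers and physicists (see~\cite{Jedwab} for a survey).

H{\o}holdt and Jensen~\cite{HJ} showed in 1988 that suitably rotated Legendre sequences have asymptotic merit factor~$6$. Galois sequences, or m-sequences, have asymptotic merit factor~$3$ (see~\cite{JJH}). Jedwab, Katz, and Schmidt~\cite{JKS-L4} raised the first value to $6.342061\dots$ by letting the sequence run slightly beyond one period. In~\cite{JKS} they went on to find the asymptotic merit factor, for every rotation and every length proportional to the period, of Legendre, Galois, and Jacobi sequences and of the sequences built from these by two constructions of Parker~\cite{Parker}. A recent preprint~\cite{OpenAI} announces that the merit factor of general binary sequences is unbounded; our concern here is with the exact limits for these explicit families.

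We give a simpler proof of the three main theorems of~\cite{JKS}. Near an $n$th root of unity, the polynomial in question is a linear combination of translates of the discrete Fourier transform of the sequence, and the $m$th coefficient has size $O(1/\abs{m})$. These coefficients are not absolutely summable, which is the source of the logarithmic factors in~\cite{JKS}. But the translates are orthonormal, and this makes the terms with large $\abs{m}$ negligible in $L^4$. What remains is a finite sum, governed by fourth-order correlations at \emph{fixed} shifts. These correlations are multiplicative in the period, so that Jacobi sequences and Parker's constructions cost only a few additional lines.

The proof uses no result of~\cite{JKS}. Apart from basic Fourier analysis, it relies only on the magnitudes of Gauss and Jacobi sums and on the Weil bound, which is also an ingredient of the original proof. These are stated in Section~\ref{sec:leggal}.

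\section{Results}
\label{sec:results}

We keep the notation of~\cite{JKS}. A binary sequence $A$ of length $n$ is always extended to all integer indices by $a_{j+n}=a_j$. For integers $r$ and $t>1$, which may vary with $n$, put
\[
A^{r,t}=(a_r,a_{r+1},\dots,a_{r+t-1}).
\]
Parker's \emph{negaperiodic} and \emph{periodic} constructions turn $A$ into the binary sequences $N(A)$ and $P(A)$ of length $4n$ whose $j$th terms are
\[
(-1)^{j(j-1)/2}\,a_j\quad\text{and}\quad(-1)^{j(j-1)^2/2}\,a_j,
\]
respectively. The two sign patterns have period $4$, and are $(+,+,-,-)$ and $(+,+,-,+)$.

For $\nu\in\{0,1\}$, real $R$, and real $T>0$, define $g_\nu(R,T)$ by
\begin{multline*}
\frac{1}{g_\nu(R,T)}=1-\frac{2(1+\nu)T}{3}+4\sum_{\ell\ge1}\max\Big(0,1-\frac{\ell}{T}\Big)^2\\
+\nu\sum_{\ell\in\Z}\max\Big(0,1-\Bigabs{1+\frac{2R-\ell}{T}}\Big)^2.
\end{multline*}
(We shall see that the right-hand side is positive.) The two limit functions of~\cite{JKS} are $g(R,T)=g_1(R,T)$ and $h(T)=g_0(R,T)$, the latter being independent of $R$. Their maximum values are $6.342061\dots$ and $3.342065\dots$, respectively~\cite{JKS-L4},~\cite{JKS}.

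For an odd prime $p$, the \emph{Legendre sequence} $X_p$ has length $p$, and its $j$th term is the Legendre symbol $\leg{j}{p}$, except that the term is $1$ when $p\mid j$.

\begin{theorem}[{\cite[Theorem~2.1]{JKS}}]
\label{thm:legendre}
Fix real numbers $R$ and $T>0$, and let $p\to\infty$ through odd primes. Then
\begin{enumerate}[(i)]
\item $F(X_p^{r,t})\to g(R,T)$ whenever $(r,t)/p\to(R,T)$;
\item $F(N(X_p)^{r,t})\to g(R+\frac14,T)$ whenever $(r,t)/(2p)\to(R,T)$;
\item $F(P(X_p)^{r,t})\to g(R,T)$ whenever $(r,t)/(4p)\to(R,T)$.
\end{enumerate}
\end{theorem}

Next take $n=2^d-1$ and a primitive element $\theta$ of $\F_{2^d}$, and put $\psi(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the trace from $\F_{2^d}$ to $\F_2$. The \emph{Galois sequence} $Y_{n,\theta}$ has length $n$ and $j$th term $\psi(\theta^j)$.

\begin{theorem}[{\cite[Theorem~2.2]{JKS}}]
\label{thm:galois}
Fix a real number $T>0$, and let $n=2^d-1\to\infty$, with $\theta$ and $r$ depending on $n$ in any way. Then
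\begin{enumerate}[(i)]
\item $F(Y_{n,\theta}^{r,t})\to h(T)$ whenever $t/n\to T$;
\item $F(N(Y_{n,\theta})^{r,t})\to h(T)$ whenever $t/(2n)\to T$;
\item $F(P(Y_{n,\theta})^{r,t})\to h(T)$ whenever $t/(4n)\to T$.
\end{enumerate}
\end{theorem}

Finally, for odd square-free $n>1$, the \emph{Jacobi sequence} $X_n$ has length $n$, and its $j$th term is the Jacobi symbol $\leg{j}{n/\gcd(j,n)}$. This symbol is the product of $\leg{j}{p}$ over the primes $p$ that divide $n$ but not $j$. Hence $X_n$ is the termwise product of the Legendre sequences $X_p$ with $p\mid n$.

\begin{theorem}
\label{thm:jacobi}
Fix real numbers $R$ and $T>0$, and let $n\to\infty$ through a set of odd square-free integers along which
\begin{equation}
\sum_{p\mid n}\frac1p\to0,   \label{eqn:cond}
\end{equation}
the sum being over primes. Then
\begin{enumerate}[(i)]
\item $F(X_n^{r,t})\to g(R,T)$ whenever $(r,t)/n\to(R,T)$;
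\item $F(N(X_n)^{r,t})\to g(R+\frac14,T)$ whenever $(r,t)/(2n)\to(R,T)$;
\item $F(P(X_n)^{r,t})\to g(R,T)$ whenever $(r,t)/(4n)\to(R,T)$.
\end{enumerate}
\end{theorem}

Theorem~2.3 of~\cite{JKS} reaches the same conclusion from the hypothesis
\begin{equation}
\frac{\max\big(4^{\omega(n)}(\log n)^6,\,5^{\omega(n)}\big)}{\kappa(n)}\to0,   \label{eqn:cond_old}
\end{equation}
where $n$ has $\omega(n)$ prime divisors, the least of which is $\kappa(n)$. The sum in~\eqref{eqn:cond} is at most $\omega(n)/\kappa(n)$, so Theorem~\ref{thm:jacobi} contains that result. It also yields the merit factors of the skew-symmetric sequences of~\cite[Corollary~2.4]{JKS}, which come from particular choices of $r$ and $t$ in parts (ii) and~(iii).

In Section~\ref{sec:previous} we compare our proof with earlier work and say what it borrows. The calculation common to all three theorems occupies Section~\ref{sec:asymptotic}. Its hypotheses are checked for Legendre and Galois sequences in Section~\ref{sec:leggal}, and for Jacobi sequences in Section~\ref{sec:jacobi}. In Section~\ref{sec:comments} we show that~\eqref{eqn:cond} cannot be weakened.

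\section{Relationship to Previous Results}
\label{sec:previous}

The proof in~\cite{JKS} expresses the merit factor as a sum, over all triples of frequency shifts, of a fourth-order correlation multiplied by an exponential sum over a polyhedron. Bounding these exponential sums costs a factor $(\log n)^3$ \cite[Lemmas~4.3 and~4.4]{JKS}, and the correlation has to be approximated at all shifts at once. For composite $n$ the approximation has $4^{\omega(n)}$ terms, which are evaluated by counting lattice points~\cite[Lemmas~6.1 and~6.2]{JKS}. The main terms for $N$ and for $P$ each need a calculation of their own. G\"unther and Schmidt extended the method to other families in~\cite{GS-diff}, from which we take the parameter~$\nu$. In their work on higher norms~\cite{GS-Lq}, they deduced the exponential sum bound for one full period from an estimate for polyhedral Dirichlet kernels. None of these steps is needed here.

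We do retain the arithmetic of~\cite{JKS}. The correlation $L_A$ below is the one used there, and a version of it already occurs in~\cite{HJ}. The proofs of Lemmas~\ref{lem:legendre} and~\ref{lem:galois} follow those of~\cite[Lemmas~5.1 and~5.2]{JKS}, with a sharper error term and a sixth moment added in the first. The description of Parker's constructions as termwise products is due to Xiong and Hall~\cite{XH} and to Yu and Gong~\cite{YG}.

Our starting point, the expansion~\eqref{eqn:expansion}, is also known. For the Legendre symbol and one full period it goes back to Montgomery~\cite{Montgomery} and to Conrey, Granville, Poonen, and Soundararajan~\cite{CGPS}. Klurman, Lamzouri, and Munsch~\cite{KLM} treated it as a random process indexed by the root of unity, and used the near-orthogonality of the translates of the Legendre symbol. Mossinghoff~\cite{Mossinghoff} allowed rotations. Closest to the present paper is the work of Bober, Klurman, and Shala~\cite{BKS}, who allow arbitrary rotations and lengths. They truncate the expansion, match moments, and verify a tightness criterion, and so prove convergence in distribution to a random series. The fourth moment of that series is the function $Q$ below in the case $\nu=1$, $\rho=0$. The idea of truncating the expansion should thus be credited to them. These papers concern multiplicative characters to a prime modulus.

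What we add is a direct $L^4$ bound for the discarded terms (Lemma~\ref{lem:tail}), which uses no arithmetic and makes limit theorems for random processes unnecessary, together with the observation that the resulting criterion passes to products of sequences with coprime periods. The lemma is proved by the standard device of dyadic decomposition. It is an elementary variant of F.~Riesz's Hausdorff--Young inequality for bounded orthonormal systems~\cite[Chapter~XII, Section~2]{Zygmund}.

The case $T=1$ of Theorem~\ref{thm:jacobi}~(i) was obtained by Jedwab and Schmidt~\cite[Theorem~2.5]{JS} when $(\log n)^7/\kappa(n)\to0$. This hypothesis also implies~\eqref{eqn:cond}. Neither it nor~\eqref{eqn:cond_old} covers, for example, products of two primes of which the smaller tends to infinity very slowly.

\section{Asymptotic Merit Factor Calculation}
\label{sec:asymptotic}

It is convenient to allow complex terms. Let $A=(a_j)_{j\in\Z}$ be a \emph{unimodular} sequence of period $n$, meaning that $\abs{a_j}=1$ and $a_{j+n}=a_j$ for all $j$. Its normalized Fourier transform is
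\[
\widehat A(k)=\frac{1}{\sqrt n}\sum_{j=0}^{n-1}a_j\,e(jk/n).
\]
We write $\E_k$ for the average over $k$ modulo the period, and $\norm{B}_\lambda=(\E_k\abs{B(k)}^\lambda)^{1/\lambda}$. For $\m=(m_1,m_2,m_3,m_4)\in\Z^4$, put
\[
L_A(\m)=\E_k\,\widehat A(k+m_1)\,\widehat A(k+m_2)\,\overline{\widehat A(k+m_3)\,\widehat A(k+m_4)}.
\]

These quantities are multiplicative. Let $A$ and $B$ have coprime periods $n$ and $s$, and let $AB$ be their termwise product, of period $ns$. Choose integers $u$ and $v$ with $1/(ns)=u/n+v/s$, so that $\gcd(u,n)=\gcd(v,s)=1$. By the Chinese Remainder Theorem, $\widehat{AB}(k)=\widehat A(uk)\widehat B(vk)$, and the pair $(uk,vk)$ runs through $\Z/n\Z\times\Z/s\Z$ as $k$ runs through $\Z/ns\Z$. Therefore
\begin{equation}
\norm{\widehat{AB}}_\lambda=\norm{\widehat A}_\lambda\,\norm{\widehat B}_\lambda
\quad\text{and}\quad
L_{AB}(\m)=L_A(u\m)\,L_B(v\m).   \label{eqn:product}
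\end{equation}

Call $\m$ \emph{matched} if $(m_1,m_2)$ equals $(m_3,m_4)$ or $(m_4,m_3)$, and call it \emph{doubled} if $m_1=m_2\ne m_3=m_4$. Let $\Lambda_\nu(\m)$ be $1$ if $\m$ is matched, $\nu$ if $\m$ is doubled, and $0$ otherwise.

\begin{theorem}
\label{thm:general}
Fix $\nu\in\{0,1\}$ and real numbers $R$ and $T>0$. Let $n\to\infty$ through a set of odd integers, and let $V_n$ be a binary sequence of length~$n$. Suppose that $\norm{\widehat V_n}_6$ is bounded and that, for each fixed $\m\in\Z^4$,
\begin{equation}
\max_{\gcd(u,n)=1}\bigabs{L_{V_n}(u\m)-\Lambda_\nu(\m)}\to0.   \label{eqn:hyp}
\end{equation}
Then
\begin{enumerate}[(i)]
\item $F(V_n^{r,t})\to g_\nu(R,T)$ whenever $(r,t)/n\to(R,T)$;
\item $F(N(V_n)^{r,t})\to g_\nu(R+\frac14,T)$ whenever $(r,t)/(2n)\to(R,T)$;
\item $F(P(V_n)^{r,t})\to g_\nu(R,T)$ whenever $(r,t)/(4n)\to(R,T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
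\emph{Step 1: Merging the three parts.}
Define a sequence $W=(w_j)$ of period~$s$, and a number $\rho$, as follows.
\[
\begin{array}{c|cccc}
\text{part} & s & W & \widehat W & \rho\\ \hline
\text{(i)}   & 1 & (1)        & (1)              & 0\\
\text{(ii)}  & 2 & (1,i)      & (1+i,1-i)/\sqrt2 & 1/4\\
\text{(iii)} & 4 & (1,1,-1,1) & (1,1,-1,1)       & 0
\end{array}
\]
Let $U=(U_j)$ be the product $V_nW$, of period $D=sn$, so that $(r,t)/D\to(R,T)$ in each part. Put
\[
f(\alpha)=\sum_{j=r}^{r+t-1}U_j\,e(j\alpha).
\]
In parts (i) and (iii), $\abs{f(\alpha)}$ is the modulus of the relevant polynomial at $z=e(\alpha)$. In part (ii) it is the modulus at $z=i\,e(\alpha)$, because $w_j=(-1)^{j(j-1)/2}\,i^j$. By~\eqref{eqn:F_int}, it therefore suffices in every part to show that
\begin{equation}
\frac{1}{D^2}\int_0^1\abs{f(\alpha)}^4\,d\alpha\to T^2\Big(1+\frac{1}{g_\nu(R+\rho,T)}\Big).   \label{eqn:goal}
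\end{equation}

The table shows that $\abs{\widehat W(k)}=1$ and $\widehat W(k+1)^2=\sigma\widehat W(k)^2$ for all $k$, where $\sigma=e(2\rho)=\pm1$. So, for $v$ coprime to $s$, the number $L_W(v\m)$ always has modulus at most $1$, equals $1$ if $\m$ is matched, and equals $\sigma^{v(m_1-m_3)}=\sigma^{m_1-m_3}$ if $\m$ is doubled. By~\eqref{eqn:product} and the hypotheses, $\norm{\widehat U}_6$ is bounded and, for each fixed $\m$,
\begin{equation}
L_U(\m)\to\begin{cases}
1 & \text{if $\m$ is matched},\\
\nu\sigma^{m_1-m_3} & \text{if $\m$ is doubled},\\
0 & \text{otherwise}.
\end{cases}   \label{eqn:LU}
\end{equation}

\emph{Step 2: Discarding the large shifts.}
Let $k$ be an integer and let $\abs{x}\le\frac12$. Fourier inversion gives $U_j=D^{-1/2}\sum_m\widehat U(k+m)\,e(-j(k+m)/D)$, where $m$ runs over the integers in $(-D/2,D/2]$. Hence
\begin{equation}
S(k,x):=\frac{1}{\sqrt D}\,f\Big(\frac{k+x}{D}\Big)=\sum_{-D/2<m\le D/2}K_D(x-m)\,\widehat U(k+m),   \label{eqn:expansion}
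\end{equation}
where $K_D(y)=D^{-1}\sum_{j=r}^{r+t-1}e(jy/D)$. The left-hand side of~\eqref{eqn:goal} is $\int\E_k\abs{S(k,x)}^4\,dx$; here and below, integrals with respect to $x$ are over $[-\frac12,\frac12]$. Summing the geometric series shows that, for $0<\abs{m}\le D/2$,
\[
\abs{K_D(x-m)}\le\frac{1}{D\,\abs{\sin(\pi(x-m)/D)}}\le\frac{1}{2\abs{m}-1}\le\frac{1}{\abs{m}}.
\]
For a positive integer $M$, let $S_M(k,x)$ consist of the terms of~\eqref{eqn:expansion} with $\abs{m}<M$. Lemma~\ref{lem:tail} below gives
\begin{equation}
\Big(\int\E_k\abs{S(k,x)-S_M(k,x)}^4\,dx\Big)^{1/4}\le CM^{-1/8},   \label{eqn:tail}
\end{equation}
with $C$ independent of $n$ and $M$.

\emph{Step 3: Passing to the limit.}
Since $K_D(y)$ is a Riemann sum, it converges, uniformly for bounded $y$, to
\[
K(y)=\int_R^{R+T}e(\xi y)\,d\xi=e\big((R+\tfrac T2)y\big)\,\frac{\sin\pi Ty}{\pi y}.
\]
Write $b_m=\abs{K(x-m)}^2$ and $\beta=2(R+\rho)+T$, and note that
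\[
\sigma^mK(x-m)^2=e\big((2R+T)x\big)\,e(-\beta m)\,b_m.
\]
Fix $M$. For $D\ge2M$, the average $\E_k\abs{S_M(k,x)}^4$ equals the finite sum
\[
\sum_{\abs{m_1},\dots,\abs{m_4}<M}K_D(x-m_1)K_D(x-m_2)\overline{K_D(x-m_3)K_D(x-m_4)}\;L_U(\m).
\]
By~\eqref{eqn:LU}, as $n\to\infty$ this tends, uniformly in $x$, to
\[
Q_M(x)=\bigg[2\Big(\sum b_m\Big)^2-\sum b_m^2\bigg]+\nu\bigg[\Bigabs{\sum e(-\beta m)\,b_m}^2-\sum b_m^2\bigg],
\]
where the sums are over $\abs{m}<M$. The first bracket comes from the matched tuples and the second from the doubled tuples. Let $Q(x)$ be the same expression with the sums taken over all $m\in\Z$. Since $b_m=O(1/(1+m^2))$, we have $Q_M\to Q$ uniformly as $M\to\infty$. Now apply~\eqref{eqn:tail} and Minkowski's inequality, letting first $n\to\infty$ and then $M\to\infty$. It follows that the left-hand side of~\eqref{eqn:goal} tends to $\int Q(x)\,dx$.

\emph{Step 4: Evaluating the limit.}
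The functions $\abs{K(y)}^2=(\sin(\pi Ty)/\pi y)^2$ and $\Delta(\xi)=\max(0,T-\abs{\xi})$ are Fourier transforms of each other. For any real $\gamma$, the function $x\mapsto\sum_me(\gamma(x-m))\abs{K(x-m)}^2$ has period $1$, and its $\ell$th Fourier coefficient is $\int_\R\abs{K(y)}^2e((\gamma-\ell)y)\,dy=\Delta(\gamma-\ell)$. The identities of Parseval and Plancherel therefore give
\begin{gather*}
\int\Bigabs{\sum_m e(-\gamma m)\,b_m}^2dx=\sum_{\ell\in\Z}\Delta(\gamma-\ell)^2,\\
\int\sum_m b_m^2\,dx=\int_\R\abs{K(y)}^4\,dy=\int_\R\Delta(\xi)^2\,d\xi=\frac{2T^3}{3}.
\end{gather*}
Taking $\gamma=0$ and $\gamma=\beta$, we obtain
\[
\int Q(x)\,dx=2\sum_{\ell\in\Z}\Delta(\ell)^2+\nu\sum_{\ell\in\Z}\Delta(\beta-\ell)^2-\frac{2(1+\nu)T^3}{3},
\]
which is the right-hand side of~\eqref{eqn:goal}.\footnote{This number exceeds $T^2$, so that $1/g_\nu>0$ and we may pass from $1/F$ to $F$. Indeed, $\int(\sum b_m)^2\,dx\ge\Delta(0)^2=T^2$, and $Q-(\sum b_m)^2=\sum_{m\ne m'}b_mb_{m'}\big(1+\nu\cos2\pi\beta(m-m')\big)$. The last factor is nonnegative and cannot vanish for both $m-m'=1$ and $m-m'=2$, while all $b_m$ are positive for almost every $x$.}
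\end{proof}

It remains to justify~\eqref{eqn:tail}.

\begin{lemma}
\label{lem:tail}
Let $U$ be a unimodular sequence of period $D$, and let $M$ be a positive integer. Let $I$ be a set of integers that are distinct modulo $D$, and suppose that $\abs{m}\ge M$ and $\abs{\gamma_m}\le1/\abs{m}$ for each $m\in I$. Then
\[
\Big\lVert\sum_{m\in I}\gamma_m\,\widehat U(\,\cdot+m)\Big\rVert_4\le25\,\norm{\widehat U}_6^{3/4}\,M^{-1/8}.
\]
\end{lemma}

\begin{proof}
The translates $\widehat U(\,\cdot+m)$ with $m\in I$ are orthonormal, because
\[
\E_k\,\widehat U(k+m)\overline{\widehat U(k+m')}=\frac1D\sum_{j=0}^{D-1}\abs{U_j}^2\,e\big(j(m-m')/D\big)
\]
and $\abs{U_j}=1$. For a positive integer $H$, let $B_H$ be the part of the sum in which $H\le\abs{m}<2H$. It has at most $2H$ coefficients, each of modulus at most $1/H$. So $\norm{B_H}_2^2\le2/H$ by orthonormality, and $\norm{B_H}_6\le2\norm{\widehat U}_6$ by the triangle inequality. The Cauchy--Schwarz inequality gives
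\[
\norm{B_H}_4^4\le\norm{B_H}_2\,\norm{B_H}_6^3\le16\,\norm{\widehat U}_6^3\,H^{-1/2}.
\]
Take fourth roots and sum over $H=M,2M,4M,\dots$, noting that $2/(1-2^{-1/8})<25$.
\end{proof}

\section{Legendre and Galois sequences}
\label{sec:leggal}

We use three classical facts, all of which can be found in~\cite[Chapter~5]{LN}.
\begin{enumerate}[(a)]
\item (Gauss sums.) If $\psi$ is a nontrivial additive character and $\chi$ is a multiplicative character of $\F_q$, then $\sum_{x\ne0}\psi(x)\chi(x)$ equals $-1$ when $\chi$ is trivial, and has modulus $\sqrt q$ otherwise.
\item (Jacobi sums.) If the multiplicative characters $\chi_1$ and $\chi_2$ of $\F_q$ are not both trivial, then $\abs{\sum_{v\ne0,1}\chi_1(v)\chi_2(1-v)}\le\sqrt q$.
\item (The Weil bound~\cite[Theorem~5.41]{LN}.) If $p$ is an odd prime and $\Phi\in\F_p[x]$ is monic and not a square, then $\abs{\sum_{k\in\F_p}\leg{\Phi(k)}{p}}\le(\deg\Phi-1)\sqrt p$.
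\end{enumerate}
All implied constants in this section and the next are absolute.

\begin{lemma}
\label{lem:legendre}
For an odd prime $p$, we have $\norm{\widehat X_p}_6^6=1+O(1/p)$. If the entries of $\m$ can be arranged in two pairs, the members of each pair being congruent modulo $p$, then $L_{X_p}(\m)=1+O(1/p)$. Otherwise $L_{X_p}(\m)=O(p^{-1/2})$.
\end{lemma}

\begin{proof}
By (a) and the multiplicativity of the Legendre symbol, there is a constant $\epsilon$ of modulus $1$ such that $\widehat X_p(k)=\epsilon\leg{k}{p}+p^{-1/2}$ for all $k$. For $\ell\in\{2,3\}$, substitute this into
\[
\E_k\prod_{j=1}^{\ell}\widehat X_p(k+m_j)\overline{\widehat X_p(k+m_{\ell+j})}
\]
and multiply out. A term containing $p^{-1/2}$ at least twice is $O(1/p)$. A term containing it exactly once is also $O(1/p)$, by (c), since it involves the Legendre symbol of a polynomial of odd degree. The one remaining term is $\E_k\leg{\Phi(k)}{p}$, where $\Phi(x)=(x+m_1)\cdots(x+m_{2\ell})$. This is $1+O(1/p)$ if $\Phi$ is a square in $\F_p[x]$, and $O(p^{-1/2})$ otherwise, again by~(c). Taking $\ell=3$ with all $m_j=0$ gives the first assertion, and taking $\ell=2$ gives the other two.
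\end{proof}

To apply the lemma, fix $\m$. If $p$ exceeds all the differences $\abs{m_j-m_{j'}}$ and $p\nmid u$, then $um_j\equiv um_{j'}\pmod p$ only when $m_j=m_{j'}$. Moreover, the entries of $\m$ form two equal pairs exactly when $\m$ is matched or doubled. For such $p$ and $u$ we therefore have
\begin{equation}
L_{X_p}(u\m)=\begin{cases}
1+O(1/p) & \text{if $\Lambda_1(\m)=1$},\\
O(p^{-1/2}) & \text{if $\Lambda_1(\m)=0$}.
\end{cases}   \label{eqn:local}
\end{equation}
Thus Theorem~\ref{thm:general} applies with $\nu=1$, which proves Theorem~\ref{thm:legendre}.

\begin{lemma}
\label{lem:galois}
Let $Y=Y_{n,\theta}$ and $q=n+1$. Then $\norm{\widehat Y}_6\le\sqrt2$. If $\m$ is matched modulo $n$, then $L_Y(\m)=1+O(1/n)$. Otherwise $\abs{L_Y(\m)}\le q^{3/2}/n^2$.
\end{lemma}

\begin{proof}
Define the character $\chi$ of $\F_q^*$ by $\chi(\theta)=e(1/n)$. Then $\sqrt n\,\widehat Y(k)$ is the Gauss sum $G(k)=\sum_{x\ne0}\psi(x)\chi^k(x)$. By (a), $\abs{\widehat Y(k)}^2$ equals $1/n$ if $n\mid k$ and $1+1/n$ otherwise, which gives the first two assertions.

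Now suppose that $\m$ is not matched modulo $n$. Write the four Gauss sums in $L_Y(\m)$ as sums over $w,x,y,z\in\F_q^*$, in that order. Averaging over $k$ leaves only the terms with $wx=yz$, which we parameterize by $w=vy$ and $z=vx$. Thus $n^2L_Y(\m)$ equals
\[
\sum_{v\ne0}\chi^{m_1-m_4}(v)\sum_{y\ne0}\psi\big((1+v)y\big)\chi^{m_1-m_3}(y)\sum_{x\ne0}\psi\big((1+v)x\big)\chi^{m_2-m_4}(x).
\]
The field has characteristic $2$, so $1+v=1-v$. The term with $v=1$ vanishes, since $\chi^{m_1-m_3}$ and $\chi^{m_2-m_4}$ are not both trivial. In the other terms, rescale $x$ and $y$ by $1-v$ to obtain
\[
n^2L_Y(\m)=G(m_1-m_3)\,G(m_2-m_4)\sum_{v\ne0,1}\chi^{m_1-m_4}(v)\,\chi^{m_3+m_4-m_1-m_2}(1-v).
\]
The two characters in the last sum are not both trivial, for otherwise $m_1\equiv m_4$ and $m_2\equiv m_3\pmod n$. The third assertion now follows from (a) and~(b).
\end{proof}

For fixed $\m$, large $n$, and $u$ coprime to $n$, the tuple $u\m$ is matched modulo $n$ exactly when $\m$ is matched. So Galois sequences satisfy the hypotheses of Theorem~\ref{thm:general} with $\nu=0$. In Theorem~\ref{thm:galois} we may assume that $0\le r<4n$, since all three sequences have period $4n$. Every infinite set of values of $n$ then has an infinite subset along which $r/n$ converges, and along this subset Theorem~\ref{thm:general} gives the limit $h(T)$. This proves Theorem~\ref{thm:galois}.

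\section{Jacobi sequences}
\label{sec:jacobi}

We now prove Theorem~\ref{thm:jacobi}. Since $X_n$ is the product of the $X_p$ with $p\mid n$, repeated use of~\eqref{eqn:product} gives integers $u_p$, with $p\nmid u_p$, such that
\[
\norm{\widehat X_n}_6^6=\prod_{p\mid n}\norm{\widehat X_p}_6^6
\quad\text{and}\quad
L_{X_n}(u\m)=\prod_{p\mid n}L_{X_p}(u_pu\m).
\]
By~\eqref{eqn:cond}, any product of the form $\prod_{p\mid n}(1+O(1/p))$ tends to $1$. In particular $\norm{\widehat X_n}_6\to1$, by Lemma~\ref{lem:legendre}.

Fix $\m$ and let $u$ be coprime to $n$. Condition~\eqref{eqn:cond} forces the least prime divisor of $n$ to tend to infinity, so for large $n$ the estimate~\eqref{eqn:local} applies to every factor of $L_{X_n}(u\m)$. If $\Lambda_1(\m)=1$, then the factors are $1+O(1/p)$ and their product tends to $1$. If $\Lambda_1(\m)=0$, then the factors tend to $0$ uniformly, and hence so does their product. Both limits are uniform in $u$. Thus Theorem~\ref{thm:general} applies with $\nu=1$.\qed

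\section{Closing Comments}
\label{sec:comments}

Nothing in this section is needed for the proofs above.

\subsection{Can the condition on the prime divisors be weakened?}

It cannot, if the conclusion of Theorem~\ref{thm:jacobi} is to hold for all $T$.

\begin{proposition}
Let $n\to\infty$ through a set of odd square-free integers. If $F(X_n^{0,Tn})\to g(0,T)$ for every positive integer $T$, then~\eqref{eqn:cond} holds.
\end{proposition}

\begin{proof}
Let $C_v=\sum_{j=0}^{n-1}a_ja_{j+v}$ be the periodic autocorrelations of $X_n=(a_j)$. By Parseval's identity,
\[
\delta_n:=\frac{1}{n^2}\sum_{v=1}^{n-1}C_v^2=\norm{\widehat X_n}_4^4-1.
\]
Each $C_v$ is odd, so $\delta_p\ge(p-1)/p^2\ge2/(3p)$ for an odd prime $p$. Then~\eqref{eqn:product} gives $\delta_n\ge\frac23\sum_{p\mid n}1/p$, and it suffices to show that $\delta_n\to0$.

For $1\le j\le T$ and $0<v<n$, the aperiodic autocorrelations of $X_n^{0,Tn}$ satisfy
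\[
c_{(T-j)n}=jn\quad\text{and}\quad c_{(T-j)n+v}+c_{(T-j)n+n-v}=(2j-1)\,C_v.
\]
Using $x^2+y^2\ge(x+y)^2/2$, we find that
\[
\frac{1}{F(X_n^{0,Tn})}\ge\frac{2}{T^2}\bigg(\sum_{j=1}^{T-1}j^2+\delta_n\sum_{j=1}^{T}\big(j-\tfrac12\big)^2\bigg)\ge\frac{2T}{3}-1+\frac{1}{3T}+\frac{T\delta_n}{2}.
\]
On the other hand, $1/g(0,T)=2T/3-1+1/T$ for integral $T$. Hence $\limsup\delta_n\le4/(3T^2)$ for every positive integer $T$.
\end{proof}

\subsection{Comparison of the general criteria}

Theorem~\ref{thm:general} takes the place of the auxiliary Theorems~4.1 and~4.2 of~\cite{JKS}, but is not formally a generalization of them. It asks for no rate of convergence, and only for shifts of the form $u\m$ with $\m$ fixed; in exchange it assumes a bounded sixth moment. This assumption holds automatically when the Fourier transform is bounded, as it is for every family of binary sequences whose periodic autocorrelations at nonzero shifts are bounded and, for each length, constant.

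\end{document}
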